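\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{problem}[lemma]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sym}{\mathfrak{S}}

\title[Integrality in the $b$-conjecture]{Integrality in the $b$-conjecture\\
of Goulden and Jackson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jack polynomials define a one-parameter deformation of the number of transitive
permutation factorizations with three prescribed cycle types. The
$b$-conjecture of Goulden and Jackson predicts that it is a polynomial in $b$
with non-negative integer coefficients. We prove that the coefficients are
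integers, for all cycle types and for any number of factors. The proof rests on
two equations which determine these polynomials by a recursion without
divisions. We also obtain a divisibility property of Kerov polynomials for Jack
characters. The non-negativity is not proved here.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Jack polynomials}
Let $\alpha$ be an indeterminate and let $b=\alpha-1$. For a partition $\lambda$
we write $\ell(\lambda)$ for the number of its parts, $m_k(\lambda)$ for the
number of parts equal to $k$, and
$z_\lambda=\prod_k k^{m_k(\lambda)}\,m_k(\lambda)!$. On the ring
$\Lambda=\Q(\alpha)[p_1,p_2,\dots]$ of symmetric functions we use the scalar
product for which the monomials $p_\lambda=p_{\lambda_1}p_{\lambda_2}\cdots$ are
orthogonal and
$\langle p_\lambda,p_\lambda\rangle=z_\lambda\alpha^{\ell(\lambda)}$. The adjoint
of multiplication by $p_k$ is then
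$$p_k^*=\alpha k\,\frac{\partial}{\partial p_k}.$$

The \emph{Jack polynomials} $J_\lambda$ form an orthogonal basis of $\Lambda$
\cite{Stanley}. They are normalized so that $p_1^{|\lambda|}$ has coefficient
$1$. For $\alpha=1$ they are multiples of Schur functions, so their coefficients
deform the irreducible characters of the symmetric groups.

\subsection{The $b$-conjecture}
Take three families of variables $p,q,r$. Define
$$\tau=\sum_\lambda
\frac{J_\lambda(p)\,J_\lambda(q)\,J_\lambda(r)}{\langle J_\lambda,J_\lambda\rangle},
\qquad
\alpha\log\tau=\sum_{n\geq1}\frac1n\sum_{\lambda,\mu,\nu\vdash n}
h_{\lambda\mu\nu}\ p_\lambda\, q_\mu\, r_\nu .$$
For $b=0$ the number $(n-1)!\,h_{\lambda\mu\nu}$ counts factorizations
$\sigma_1\sigma_2\sigma_3=1$ in $\Sym(n)$ with cycle types $\lambda,\mu,\nu$
which generate a transitive group. In other words, $h_{\lambda\mu\nu}$ counts
rooted hypermaps with these degree distributions on orientable surfaces. For
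$b=1$ it counts rooted hypermaps on all surfaces, orientable or not \cite{GJ}.
The Euler genus of the surface is
\begin{equation}\label{eq:genus}
e=n+2-\ell(\lambda)-\ell(\mu)-\ell(\nu).
\end{equation}

\begin{conjecture}[Goulden and Jackson \cite{GJ}]\label{conj:b}
The rational function $h_{\lambda\mu\nu}$ is a polynomial in $b$ with
non-negative integer coefficients.
\end{conjecture}

Its companion, the \emph{Matchings-Jack conjecture}, makes the same claim about
the coefficients of $\tau$ itself,
$$c^\lambda_{\mu\nu}=z_\lambda\,\alpha^{\ell(\lambda)}\,[p_\lambda q_\mu r_\nu]\,\tau .$$

\subsection{Earlier results}
Progress on these conjectures has been tied to Kerov polynomials, which express
characters in terms of free cumulants. Dołęga, Féray and Śniady \cite{DFS}
showed that for $\alpha=1$ their coefficients count certain transitive
factorizations. Lassalle \cite{Lassalle} extended the polynomials to arbitrary
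$\alpha$. Using this extension, Dołęga and Féray proved that
$c^\lambda_{\mu\nu}\in\Q[b]$ \cite{DF16}. Later they proved that
$h_{\lambda\mu\nu}\in\Q[b]$, with degree at most $e$ \cite{DF17}.

Ben Dali \cite{BD23} proved that $c^\lambda_{\mu\nu}\in\Z[b]$. This does not
settle the question for $h_{\lambda\mu\nu}$, since the coefficients of $\tau$
carry the denominators $z_\lambda$, which have to cancel in the logarithm.

Chapuy and Dołęga \cite{CD} proved both integrality and positivity for the sums
of $h_{\lambda\mu\nu}$ over all $\nu$ with a given number of parts. This covers
the case when one partition has a single part. Related positivity conjectures
were proposed recently by Thibon \cite{Thibon} and Mozgovoy \cite{Mozgovoy}. As
far as we know, the integrality of the individual polynomials
$h_{\lambda\mu\nu}$ has remained open.

\subsection{The main result: integrality}

\begin{theorem}[The main result]\label{theo:main}
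Let $\lambda,\mu,\nu$ be partitions of $n\geq1$ and let $e$ be given by
\eqref{eq:genus}. There are integers $a_g$ such that
$$h_{\lambda\mu\nu}=\sum_{0\leq g\leq e/2}a_g\ b^{\,e-2g}\,(1+b)^g .$$
In particular $h_{\lambda\mu\nu}\in\Z[b]$. Furthermore, if $k$ occurs exactly
$m$ times as a part of one of the three partitions, then all the numbers
$\frac{km}{n}\,a_g$ are integers.
\end{theorem}

The last statement is the divisibility which hypermap enumeration predicts:
$\frac{km}{n}$ is the proportion of rootings located at a vertex of degree $k$
and of the given type.

The theorem falls short of Conjecture \ref{conj:b}, because it says nothing
about signs. It does show that only inequalities remain to be proved. Its proof
does not use the earlier polynomiality and integrality results, and it recovers
them. For instance, it shows that each $p_k^*\log\tau$ has coefficients in
$\Z[b]$, and by the Leibniz rule the same follows for
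$\tau^{-1}p^*_{\lambda_1}p^*_{\lambda_2}\cdots\tau$. Setting $p=0$ gives
$c^\lambda_{\mu\nu}\in\Z[b]$.

\subsection{Factorizations with more factors}
For $d\geq3$ families of variables let
$$\tau_d=\sum_\lambda
\frac{J_\lambda(p^{(1)})\cdots J_\lambda(p^{(d)})}{\langle J_\lambda,J_\lambda\rangle}.$$
The analogue of Conjecture \ref{conj:b} for this series was formulated by Ben
Dali \cite{BD22}.

\begin{theorem}\label{theo:many}
For all $d\geq3$, $1\leq i\leq d$ and $k\geq1$, the series
$\big(p^{(i)}_k\big)^*\log\tau_d$ has coefficients in $\Z[b]$. If Conjecture
\ref{conj:b} holds, they lie in $\Z_{\geq0}[b]$.
\end{theorem}

\subsection{Arithmetic of Kerov polynomials}
The \emph{content} of the box $s$ in row $i$ and column $j$ is
$c(s)=\alpha(j-1)-(i-1)$. Pieri's rule \cite{Stanley} has the form
\begin{equation}\label{eq:pieri}
p_1J_\lambda=\sum_s\gamma_\lambda^s\,J_{\lambda+s},\qquad\gamma^s_\lambda\neq0,
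\end{equation}
where $s$ runs over the boxes which can be added to $\lambda$. The measure
$\sum_s\gamma^s_\lambda\,\delta_{c(s)}$ is Kerov's transition measure
\cite{Kerov}. We denote its moments by $M_k$ and its free cumulants by $R_k$.

The \emph{Jack characters} $\Sigma_\mu(\lambda)$ and their cumulants
$\kappa_\mu(\lambda)$ are defined by
$$\widehat J_\lambda:=J_\lambda(1+p_1,p_2,p_3,\dots)
=\sum_\mu\Sigma_\mu(\lambda)\,\frac{p_\mu}{z_\mu},
\qquad
\log\widehat J_\lambda=\sum_{\mu\neq\emptyset}\kappa_\mu(\lambda)\,\frac{p_\mu}{z_\mu}.$$
For $\alpha=1$ these are the normalized characters and the cumulants of
conjugacy classes studied in \cite{DFS}. The integrality of Kerov polynomials
for Jack characters is due to Ben Dali and Dołęga \cite{BDD}. We strengthen it
as follows.

\begin{theorem}\label{theo:kerov}
For every partition $\mu$ and every part $k$ of $\mu$, the function
$$\frac{\alpha\,k\,m_k(\mu)}{z_\mu}\ \kappa_\mu$$
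on Young diagrams is a polynomial in $b,R_2,R_3,\dots$ with integer
coefficients.
\end{theorem}

For $\alpha=1$ this can be read off from \cite{DFS}. The centralizer of a
permutation of type $\mu$ acts by conjugation on the objects counted there. By
transitivity, each stabilizer acts freely on the $k\,m_k(\mu)$ points lying in
cycles of length $k$, so the size of each orbit is a multiple of
$z_\mu/(k\,m_k(\mu))$. For general $\alpha$ our proof uses no group action.

\subsection{Idea of the proof: a marked point}
Let $w$ be one more variable. Define linear maps $L:\Lambda[w]\to\Lambda[w]$ and
$\Theta:\Lambda[w]\to\Lambda$ by
\begin{align*}
L(fw^j)&=\sum_{1\leq k\leq j}p_kf\,w^{j-k}+bj\,fw^j+\sum_{k\geq1}(p_k^*f)\,w^{j+k},\\
\Theta(fw^j)&=p_{j+1}f
\end{align*}
for $f\in\Lambda$. Here $L$ is the Lax operator of Nazarov and Sklyanin
\cite{NS}, which also appears in \cite{CD}. We use three copies of these maps:
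$L_p,\Theta_p$ act on the variables $(p,x)$, $L_q,\Theta_q$ on $(q,y)$, and
$L_r,\Theta_r$ on $(r,z)$.

We call a monomial $x^ip_\lambda\,y^jq_\mu\,z^kr_\nu$ \emph{balanced of degree
$n$} if
$$i+|\lambda|=j+|\mu|=k+|\nu|=n.$$
A \emph{balanced series} is a formal sum of balanced monomials with coefficients
in $\Q(\alpha)$.

\begin{theorem}\label{theo:equations}
There is exactly one balanced series $H$ such that
\begin{align}
H\big|_{z=0}&=1+xy\,\Theta_rH,\label{eq:boundary}\\
L_rH+(z\,\Theta_p\Theta_qH)\cdot H&=L_pH+(x\,\Theta_q\Theta_rH)\cdot H.\label{eq:wave}
\end{align}
It is symmetric in the three pairs $(p,x)$, $(q,y)$, $(r,z)$, and
\begin{equation}\label{eq:marginal}
x\,\Theta_q\Theta_rH=\sum_{k\geq1}x^k\,p_k^*\log\tau .
\end{equation}
\end{theorem}

The equations are modeled on the case $b=0$, with a factorization in which one
point is marked. The exponents of $x,y,z$ record the lengths, minus one, of the
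three cycles through this point, and $L$ is multiplication by the Jucys--Murphy
element of the point. Equation \eqref{eq:wave} says that this element may be
absorbed by either of two factors. Equation \eqref{eq:boundary} says that a
marked point fixed by the third factor may be erased.

When we solve \eqref{eq:wave}, each new unknown occurs with coefficient $1$.
This is the source of integrality. Different equations for the series of
hypermaps with three prescribed degree distributions were found by Ben Dali
\cite{BD24}.

\subsection{Open problems}

\subsubsection{Positivity}
Our recursion contains subtractions. The difficulty is already visible for
$e=2$. If $A$ and $B$ are the numbers of rooted hypermaps with degree
distributions $\lambda,\mu,\nu$ on the torus and on the Klein bottle
respectively, then the values at $b=0$ and $b=1$ force
$$h_{\lambda\mu\nu}=(1+b)\,A+b^2\,(B-A).$$

\begin{problem}
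Prove that $B\geq A$ for all such $\lambda,\mu,\nu$.
\end{problem}

\subsubsection{Rooted refinement}
We prove integrality for every coefficient of $H$, so the degrees of all three
vertices at the root may be prescribed. We do not know whether these finer
polynomials have non-negative coefficients.

\subsection{Overview of the paper}
Section \ref{sec:lax} describes the eigenvectors of $L$. In Section
\ref{sec:series} we use them to construct $H$. Section \ref{sec:toy} is a toy
example which shows how the equations are solved. Section \ref{sec:proof}
completes the proofs of Theorems \ref{theo:main} and \ref{theo:equations}.
Theorem \ref{theo:many} is proved in Section \ref{sec:gluing} and Theorem
\ref{theo:kerov} in Section \ref{sec:kerov}.

\section{Eigenvectors of the Lax operator}\label{sec:lax}

The results of this section are not new. Lemma \ref{lem:commutator} is due to
Chapuy and Dołęga \cite{CD}, and the eigenvectors of $L$ were constructed by
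Mickler and Moll \cite{MM}. We include short proofs in the normalization which
we need.

Besides orthogonality and \eqref{eq:pieri}, we use only one property of Jack
polynomials \cite{Stanley}: the operator
$$D=\frac\alpha2\sum_{i,j\geq1}ij\,p_{i+j}\frac{\partial^2}{\partial p_i\,\partial p_j}
+\frac12\sum_{i,j\geq1}(i+j)\,p_ip_j\frac{\partial}{\partial p_{i+j}}
+b\sum_{i\geq1}\binom i2p_i\frac{\partial}{\partial p_i}$$
satisfies $DJ_\lambda=\big(\sum_{s\in\lambda}c(s)\big)J_\lambda$.

We give $w$ degree $1$ and extend the scalar product to $\Lambda[w]$ by
$\langle fw^i,gw^j\rangle=\delta_{ij}\langle f,g\rangle$. It is positive definite
for real $\alpha>0$, so $\|v\|^2:=\langle v,v\rangle$ is non-zero for $v\neq0$.
The operator $L$ preserves the degree and is self-adjoint. The adjoint of
$\Theta$ is $\Theta^*f=\sum_{k\geq1}(p_k^*f)\,w^{k-1}$. The definitions give
\begin{equation}\label{eq:shift}
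Lf=w\,\Theta^*f,\qquad L(wv)=\Theta v+w\,(L+b)v
\end{equation}
for $f\in\Lambda$ and $v\in\Lambda[w]$.

\begin{lemma}\label{lem:commutator}
For every polynomial $P$,
$$\Theta\,P(L)\,J_\lambda=\sum_sP\big(c(s)\big)\,\gamma^s_\lambda\,J_{\lambda+s}.$$
\end{lemma}

\begin{proof}
Put $u_k=p_k$ and $u_{-k}=p_k^*$ for $k\geq1$, and $u_0=0$. For $m\geq1$ the
definition of $D$ gives
\begin{equation}\label{eq:Dp}
[D,p_m]=\sum_{k\geq1}\min(k,m)\,u_ku_{m-k}+b\binom m2p_m .
\end{equation}
We write an operator $N$ on $\Lambda[w]$ as a matrix, by
$N(fw^j)=\sum_{i\geq0}(N_{ij}f)\,w^i$, and we let $D$ act on the coefficient of
each $w^j$. Then $L_{ij}=u_{j-i}+bi\,\delta_{ij}$. Define a self-adjoint
operator $K$ by
$$K_{ij}=\min(i,j)\,u_{j-i}+b\binom i2\delta_{ij}.$$
Multiplying the matrices we find
\begin{multline*}
[K,L]_{ij}=\sum_{k\geq0}\big(\min(i,k)-\min(k,j)\big)\,u_{k-i}u_{j-k}\\
+b\left(\min(i,j)\,(j-i)+\binom i2-\binom j2\right)u_{j-i}.
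\end{multline*}
This is zero for $j=i$. For $j=i+m$ with $m\geq1$ it equals $-[D,p_m]$, by
\eqref{eq:Dp}. Hence $[D+K,L]$ vanishes on and above the diagonal. Being
skew-adjoint, it vanishes entirely.

Next, \eqref{eq:Dp} with $m=j+1$ reads
$$[D,p_{j+1}]=\sum_{i\geq0}p_{i+1}\,(K+L)_{ij},$$
that is, $D\Theta=\Theta\,(D+K+L)$. Finally $Kf=0$ for $f\in\Lambda$. Together
these three facts give
$$D\,\Theta L^kf-\Theta L^k\,Df=\Theta L^{k+1}f\qquad(f\in\Lambda).$$
The lemma holds for $P=1$ by \eqref{eq:pieri}. The eigenvalues of $D$ on
$J_{\lambda+s}$ and on $J_\lambda$ differ by $c(s)$, so the last identity proves
it for all powers by induction.
\end{proof}

\begin{proposition}\label{prop:basis}
There is an orthogonal basis $(v^s_\lambda)$ of $\Lambda[w]$, indexed by a
partition $\lambda$ and a box $s$ which can be added to it, with the following
properties:
\begin{enumerate}[label=(\alph*)]
\item\label{it:eigen} $v^s_\lambda$ is homogeneous of degree $|\lambda|$, and
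$Lv^s_\lambda=c(s)\,v^s_\lambda$;
\item\label{it:traces} $v^s_\lambda\big|_{w=0}=J_\lambda$ and
$\Theta v^s_\lambda=J_{\lambda+s}$;
\item\label{it:span} for fixed $\lambda$, the vectors $v^s_\lambda$ span the same
space as $J_\lambda$ together with the vectors $w\,v^t_{\lambda-t}$, where $t$
runs over the removable boxes of $\lambda$;
\item\label{it:sum} $J_\lambda=\sum_s\gamma^s_\lambda\,v^s_\lambda$.
\end{enumerate}
Moreover,
\begin{equation}\label{eq:adjoint}
\Theta^*J_\lambda=\|J_\lambda\|^2\sum_t\frac{v^t_{\lambda-t}}{\|v^t_{\lambda-t}\|^2}.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on the degree. In degree $0$ we take the vector $1$. Suppose
that the basis has been constructed in degree $n-1$, and let $|\lambda|=n$.
Expanding $\Theta^*J_\lambda$ in this basis and using \ref{it:traces} gives
\eqref{eq:adjoint}.

Let $V_\lambda$ be the span of $J_\lambda$ and the vectors $w\,v^t_{\lambda-t}$.
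The part of $\Lambda[w]$ of degree $n$ is the orthogonal direct sum of the spaces
$V_\lambda$. By \eqref{eq:shift} and \eqref{eq:adjoint} each $V_\lambda$ is
invariant under $L$. Its dimension is one more than the number of removable
boxes, so it equals the number of addable boxes.

Apply Lemma \ref{lem:commutator} to the characteristic polynomial of $L$ on
$V_\lambda$. Since $\gamma^s_\lambda\neq0$, this polynomial vanishes at $c(s)$
for every addable box $s$. These contents are distinct, so they form the whole
spectrum, which is simple.

Let $P_s$ be a polynomial equal to $1$ at $c(s)$ and to $0$ at the other
eigenvalues. Put
$$v^s_\lambda=\frac{P_s(L)\,J_\lambda}{\gamma^s_\lambda}.$$
Lemma \ref{lem:commutator} gives $\Theta v^s_\lambda=J_{\lambda+s}$. Thus the
$v^s_\lambda$ are non-zero eigenvectors. They are orthogonal because $L$ is
self-adjoint, and \ref{it:eigen}, \ref{it:span}, \ref{it:sum} follow.

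Since $v^s_\lambda\in V_\lambda$, its value at $w=0$ is a multiple of
$J_\lambda$. The coefficient of $p_1^n$ in $v^s_\lambda$ equals the coefficient
of $p_1^{n+1}$ in $\Theta v^s_\lambda$, which is $1$. This proves
\ref{it:traces}.
\end{proof}

\section{The series with a marked point}\label{sec:series}

We now prove the existence part of Theorem \ref{theo:equations}. Consider the
balanced series
$$T=\sum_{\lambda,s}
\frac{v^s_\lambda(p,x)\ v^s_\lambda(q,y)\ v^s_\lambda(r,z)}{\|v^s_\lambda\|^2}.$$
It is symmetric in the three pairs of variables.

\begin{lemma}\label{lem:T}
The following identities hold:
$$L_pT=L_rT,\qquad T\big|_{z=0}=\tau+xy\,\Theta_rT,\qquad
x\,\Theta_q\Theta_rT=\sum_{k\geq1}x^k\,p_k^*\tau .$$
\end{lemma}

\begin{proof}
The first identity follows from Proposition \ref{prop:basis}\ref{it:eigen}.

For the second, note that the tensor $\sum v\otimes v/\|v\|^2$, summed over an
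orthogonal basis of a finite-dimensional space, does not depend on the basis.
Comparing the two orthogonal bases in Proposition
\ref{prop:basis}\ref{it:span} we obtain
$$\sum_s\frac{v^s_\lambda(p,x)\,v^s_\lambda(q,y)}{\|v^s_\lambda\|^2}
=\frac{J_\lambda(p)\,J_\lambda(q)}{\|J_\lambda\|^2}
+xy\sum_t\frac{v^t_{\lambda-t}(p,x)\,v^t_{\lambda-t}(q,y)}{\|v^t_{\lambda-t}\|^2}.$$
Multiply by $J_\lambda(r)$ and sum over $\lambda$. By Proposition
\ref{prop:basis}\ref{it:traces} we may replace $J_\lambda(r)$ by
$v^s_\lambda(r,0)$ on the left, and by $\Theta_rv^t_{\lambda-t}(r,z)$ in the last
sum. This gives the second identity.

For the third, Proposition \ref{prop:basis}\ref{it:traces} and
\eqref{eq:adjoint} give
$$\Theta_q\Theta_rT
=\sum_\lambda J_\lambda(q)\,J_\lambda(r)
 \sum_t\frac{v^t_{\lambda-t}(p,x)}{\|v^t_{\lambda-t}\|^2}
=\Theta_p^*\,\tau .\qedhere$$
\end{proof}

Define
$$H=T/\tau .$$
The series $\tau$ does not contain $x,y,z$, so multiplication by it commutes with
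$\Theta_p,\Theta_q,\Theta_r$. The last two identities of Lemma \ref{lem:T}
therefore become \eqref{eq:boundary} and \eqref{eq:marginal}. By the Leibniz rule
and \eqref{eq:marginal},
$$\tau^{-1}L_p(\tau H)=L_pH+\Big(\sum_{k\geq1}x^k\,p_k^*\log\tau\Big)\cdot H
=L_pH+(x\,\Theta_q\Theta_rH)\cdot H .$$
By symmetry the analogous formula holds for $L_r$. Hence the first identity of
Lemma \ref{lem:T} becomes \eqref{eq:wave}.

Let $H_n$ be the part of $H$ of degree $n$. The equations say that $H_0=1$ and,
for $n\geq1$,
\begin{align}
H_n\big|_{z=0}&=xy\,\Theta_rH_{n-1},\label{eq:boundary-n}\\
(L_r-L_p)\,H_n&=\sum_{m=0}^{n-1}
\big(x\,\Theta_q\Theta_rH_m-z\,\Theta_p\Theta_qH_m\big)\cdot H_{n-1-m}.\label{eq:wave-n}
\end{align}
The right-hand sides involve only lower degrees.

\section{Toy example: factorizations of two and three points}\label{sec:toy}

By \eqref{eq:boundary-n} we have $H_1=xy\,r_1+zU$, where $U$ involves only
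$p,q,x,y$. The coefficient of $r_1$ in \eqref{eq:wave-n} reads
$U-L_p(xy)=xq_1$. Therefore
$$H_1=xy\,r_1+xz\,q_1+yz\,p_1+b\,xyz .$$
The last term gives $h_{(2)(2)(2)}=b$.

In degree $2$ we compute only the coefficient $Y$ of $y^2$. Every monomial on the
right of \eqref{eq:wave-n} contains some $q_k$, so $L_rY=L_pY$. By
\eqref{eq:boundary-n},
$$Y=x^2r_1^2+(xp_1+bx^2)\,r_2+U_1\,zr_1+U_2\,z^2$$
with unknown $U_1,U_2$. The coefficients of $r_1^2$ and of $zr_1$ in
$L_rY=L_pY$ give, in this order,
\begin{align*}
U_1&=L_p(x^2)=p_2+xp_1+2b\,x^2,\\
U_2&=(L_p-b)\,U_1-2\alpha x^2=p_1^2+b\,p_2+2b\,xp_1+(\alpha+2b^2)\,x^2 .
\end{align*}
Applying $\Theta_p$ to $U_2$ we get
$$h_{(1,1,1)(3)(3)}=1,\qquad h_{(2,1)(3)(3)}=3b,\qquad h_{(3)(3)(3)}=1+b+2b^2 .$$
The unknowns were found in decreasing order of the exponent of $r_1$, and no
division was needed. The general case follows the same pattern.

\section{Proof of the main result}\label{sec:proof}

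\subsection{Integral series}
Let $Z_e\subset\Z[b]$ be the $\Z$-span of the polynomials $b^{e-2g}\alpha^g$ with
$0\leq g\leq e/2$. In particular $Z_e=0$ for $e<0$. We have $b\in Z_1$,
$\alpha\in Z_2$ and $Z_eZ_f\subseteq Z_{e+f}$.

The \emph{excess} of a balanced monomial $x^ip_\lambda\,y^jq_\mu\,z^kr_\nu$ of
degree $n$ is
$$n-\ell(\lambda)-\ell(\mu)-\ell(\nu).$$
Let $\I_d$ be the additive group of balanced series in which every monomial of
excess $e$ has its coefficient in $Z_{e+d}$.

\begin{lemma}\label{lem:closed}
We have $\I_1\cdot\I_0\subseteq\I_1$. The map $xy\,\Theta_r$ sends $\I_0$ to
$\I_0$. The maps $L_p$, $L_r$, $x\,\Theta_q\Theta_r$ and $z\,\Theta_p\Theta_q$
send $\I_0$ to $\I_1$.
\end{lemma}

\begin{proof}
The excess is additive under multiplication of monomials. The map
$xy\,\Theta_r$ raises the degree by one and adds one part, so it preserves the
excess. The maps $x\,\Theta_q\Theta_r$ and $z\,\Theta_p\Theta_q$ raise the degree
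by one and add two parts, so they lower the excess by one.

The three kinds of terms in the definition of $L$ change the excess by $-1$, $0$
and $+1$. They multiply the coefficient by an element of $Z_0$, $Z_1$ and $Z_2$
respectively.
\end{proof}

\subsection{The triangular system}

\begin{lemma}\label{lem:triangular}
Let $X$ be a balanced polynomial, homogeneous of degree $n$. Then $X$ is
determined by $X|_{z=0}$ and $(L_r-L_p)X$. If $X|_{z=0}\in\I_0$ and
$(L_r-L_p)X\in\I_1$, then $X\in\I_0$.
\end{lemma}

\begin{proof}
Write $X=\sum X_{l,\nu}\,z^lr_\nu$, where $X_{l,\nu}$ involves only $p,q,x,y$.
The terms with $l=0$ are given. For $l\geq0$ the definition of $L_r$ shows that
\begin{multline}\label{eq:step}
[z^lr_1r_\nu]\,(L_r-L_p)X
=X_{l+1,\nu}+(bl-L_p)\,X_{l,\,\nu\cup1}
+\sum_{\substack{k\geq2\\ m_k(\nu)>0}}X_{l+k,\,(\nu\setminus k)\cup1}\\
+\sum_{1\leq k\leq l}\alpha\,k\,m_k(\nu\cup1\cup k)\,X_{l-k,\,\nu\cup1\cup k},
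\end{multline}
where $\cup$ and $\setminus$ add and remove one part. Apart from $X_{l+1,\nu}$,
every term on the right is indexed by a partition with more than $m_1(\nu)$ parts
equal to $1$. Since $m_1(\nu)\leq n$, descending induction on $m_1(\nu)$
determines $X$.

We prove the second statement by the same induction. Let $X'$ be the sum of the
terms of $X$ in which the exponent of $r_1$ exceeds $m_1(\nu)$. By the inductive
hypothesis $X'\in\I_0$. Equation \eqref{eq:step} can be written as
$$X_{l+1,\nu}=[z^lr_1r_\nu]\,\big((L_r-L_p)X-(L_r-L_p)X'\big).$$
The series in the parentheses belongs to $\I_1$, by the assumption and by Lemma
\ref{lem:closed}. Replacing $z^lr_1r_\nu$ by $z^{l+1}r_\nu$ in a monomial raises
its excess by one. Hence $X_{l+1,\nu}\,z^{l+1}r_\nu\in\I_0$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{theo:equations}]
Existence, symmetry and \eqref{eq:marginal} were proved in Section
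\ref{sec:series}. Any balanced solution has $H_0=1$ and satisfies
\eqref{eq:boundary-n} and \eqref{eq:wave-n}. By Lemma \ref{lem:triangular} these
equations determine $H_n$ from $H_0,\dots,H_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
We claim that $H\in\I_0$. Clearly $H_0\in\I_0$. Suppose that
$H_0,\dots,H_{n-1}\in\I_0$. By Lemma \ref{lem:closed}, the right-hand side of
\eqref{eq:boundary-n} lies in $\I_0$ and that of \eqref{eq:wave-n} lies in
$\I_1$. Lemma \ref{lem:triangular} gives $H_n\in\I_0$, which proves the claim.

Consequently $x\,\Theta_q\Theta_rH\in\I_1$. Let $\lambda,\mu,\nu\vdash n$ and let
$k$ be a part of $\lambda$. The monomial $x^kp_{\lambda\setminus k}\,q_\mu r_\nu$
has excess $e-1$, with $e$ as in \eqref{eq:genus}. By \eqref{eq:marginal} its
coefficient in $x\,\Theta_q\Theta_rH$ is
$$\frac{k\,m_k(\lambda)}{n}\ h_{\lambda\mu\nu},$$
and therefore this polynomial lies in $Z_e$. Summing over the distinct parts $k$
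of $\lambda$ gives $h_{\lambda\mu\nu}\in Z_e$. The polynomials
$b^{e-2g}\alpha^g$ are linearly independent, so $k\,m_k(\lambda)\,a_g/n\in\Z$.
The statements for $\mu$ and $\nu$ follow from the symmetry of $\tau$.
\end{proof}

\section{Gluing}\label{sec:gluing}

\begin{proof}[Proof of Theorem \ref{theo:many}]
Let $\mathcal R=\Z[b]$, or $\mathcal R=\Z_{\geq0}[b]$ if Conjecture \ref{conj:b}
is assumed. The case $d=3$ follows from Theorem \ref{theo:main}. We pass from $d$
to $d+1$ by an argument which uses only additions and multiplications.

Let $s=(s_1,s_2,\dots)$ be an auxiliary family of variables. Put
$$F=\tau_d\big(p^{(1)},\dots,p^{(d-1)},s\big),\qquad
G=\tau_3\big(s,p^{(d)},p^{(d+1)}\big).$$
By orthogonality $\tau_{d+1}=\langle F,G\rangle$, where the scalar product is
taken in the variables $s$. For partitions $\pi,\rho$ define
$$E(\pi,\rho)=\frac{\langle s_\pi F,\,s_\rho G\rangle}{\tau_{d+1}},$$
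a power series in $p^{(1)},\dots,p^{(d+1)}$. We claim that its coefficients lie
in $\mathcal R$. We use induction on the degree of the monomial in these
variables and, for a fixed degree, on $\ell(\pi)+\ell(\rho)$.

We have $E(\emptyset,\emptyset)=1$. Suppose that $\pi$ has a part $k$. Write
$$s_k^*\log G=\sum_\sigma g_\sigma\,s_\sigma .$$
By the case $d=3$, each $g_\sigma$ is a polynomial in $p^{(d)},p^{(d+1)}$ with
coefficients in $\mathcal R$. It is homogeneous of degree $k+|\sigma|>0$ in each
of these two families. Moving $s_k$ to the other side of the scalar product gives
$$E(\pi,\rho)=\alpha\,k\,m_k(\rho)\,E(\pi\setminus k,\rho\setminus k)
+\sum_\sigma g_\sigma\,E(\pi\setminus k,\rho\cup\sigma),$$
where the first term is absent if $m_k(\rho)=0$. The first term involves fewer
parts. The sum involves only coefficients of lower degree, and finitely many of
them. If $\pi=\emptyset$ and $\rho\neq\emptyset$, we exchange the roles of $F$
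and $G$ and use the theorem for $\tau_d$. This proves the claim.

Finally, write $\big(p^{(1)}_k\big)^*\log F=\sum_\sigma f_\sigma s_\sigma$. By
the theorem for $\tau_d$, the $f_\sigma$ have coefficients in $\mathcal R$. Then
$$\big(p^{(1)}_k\big)^*\log\tau_{d+1}=\sum_\sigma f_\sigma\,E(\sigma,\emptyset)$$
also has coefficients in $\mathcal R$. The other families are covered by
symmetry.
\end{proof}

\section{Kerov polynomials}\label{sec:kerov}

\begin{proof}[Proof of Theorem \ref{theo:kerov}]
Fix $\lambda$. Parts \ref{it:eigen}, \ref{it:traces} and \ref{it:sum} of
Proposition \ref{prop:basis} give the identity of Nazarov and Sklyanin \cite{NS}
$$\big(L^mJ_\lambda\big)\big|_{w=0}=M_m\,J_\lambda .$$
In particular $M_1=0$. Put
$$\phi_k=p_k^*\log\widehat J_\lambda=\sum_\nu\phi_{k,\nu}\,p_\nu .$$
We call $k+|\nu|$ the \emph{size} of $\phi_{k,\nu}$. For $\mu=\nu\cup k$ we have
$$\phi_{k,\nu}=\frac{\alpha\,k\,m_k(\mu)}{z_\mu}\,\kappa_\mu(\lambda),$$
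so these are exactly the quantities in the theorem.

Substitute $1+p_1$ for $p_1$ in the identity above and divide by
$\widehat J_\lambda$. The result is $M_m=(\mathcal L^m1)|_{w=0}$, where
$\mathcal L$ acts on $fw^j$ as the sum of the following \emph{steps}:
\begin{itemize}
\item raise $j$ by $i\geq1$ and either multiply $f$ by $\phi_i$ or apply $p_i^*$
to it;
\item keep $j$ and multiply $f$ by $bj$;
\item lower $j$ by $i$, where $1\leq i\leq j$, and multiply $f$ by $p_i$;
\item if $j\geq1$, lower $j$ by $1$ and leave $f$ unchanged; we call this step
\emph{plain}.
\end{itemize}

Take $m=k+1$ and consider a sequence of $k+1$ steps which starts and ends at
$j=0$ and contains $d$ plain steps. Its contribution to the coefficient of
$p_\nu$ is a $\Z[b]$-linear combination of products of the numbers
$\phi_{i,\nu'}$. The total rise equals the total fall, so the sizes of the
factors in each product add up to $|\nu|+d$.

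For a non-zero contribution the first step must be a multiplication by some
$\phi_i$. Hence $d\leq k$. Equality holds only for multiplication by $\phi_k$
followed by $k$ plain steps, and this sequence contributes $\phi_{k,\nu}$.
Therefore
$$\phi_{k,\nu}+Q_{k,\nu}=
\begin{cases}M_{k+1}&\text{if }\nu=\emptyset,\\0&\text{otherwise,}\end{cases}$$
where $Q_{k,\nu}$ is a polynomial over $\Z[b]$, independent of $\lambda$, in the
numbers $\phi_{i,\nu'}$ of size less than $k+|\nu|$.

By induction on the size, each $\phi_{k,\nu}$ is a polynomial over $\Z[b]$ in
$M_2,M_3,\dots$ which does not depend on $\lambda$. The moments are polynomials
with integer coefficients in the free cumulants, and $R_1=M_1=0$. This completes
the proof.
\end{proof}

\end{document}
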